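\documentclass[reqno,centertags,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\MM}{\mathfrak M}
\newcommand{\RR}{\mathfrak R}
\newcommand{\mx}[2]{\Big\|{\sup_{#1}}^+#2\Big\|}

\begin{document}
\title[Polynomial averages of positive contractions]
{A noncommutative maximal inequality for polynomial averages of positive contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the maximal inequality and bilateral almost uniform convergence for ergodic averages along polynomials in the integers or in the primes, for arbitrary commuting positive contractions on a single noncommutative $L_p$ space, $1<p<\infty$. The proof uses no dilation.
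\end{abstract}
\maketitle

\section{Introduction}

Consider a measure-preserving transformation $T$ of a probability space. Birkhoff's theorem on the almost everywhere convergence of $\frac1N\sum_{k=1}^NT^kf$, and the maximal inequality behind it, have been extended in two directions. The first enlarges the class of operators. Dunford and Schwartz \cite{DS} treated $L_1$-$L_\infty$ contractions, and Akcoglu \cite{Ak} treated positive contractions on one space $L_p$, $1<p<\infty$. The second thins out the set of times. Bourgain \cite{Bo882,Bo89} proved the maximal inequality and pointwise convergence on $L_p$, $p>1$, for
\[
\frac1N\sum_{k=1}^NT^{P(k)}f,
\]
where $P$ is a polynomial with integer coefficients. Wierdl \cite{Wi} and Nair \cite{Na} did the same for the primes and for polynomials in the primes. Jones, Olsen and Wierdl \cite{JOW} combined the two directions by extending subsequence theorems to positive $L_p$ contractions. This is possible because such an operator dilates to a positive isometry.

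For von Neumann algebras, the first direction runs from Lance \cite{La} and Yeadon \cite{Ye} to the Dunford--Schwartz theorem of Junge and Xu \cite{JX07}. After partial results of Hong, Ray and Wang \cite{HRW}, Akcoglu's inequality was recently obtained by Ghorui, Hong and Ray \cite{GHR}. The second direction was opened by Chen, Hong and Wang \cite{CHW}, who proved the maximal inequality for a trace-preserving automorphism when $P(k)=k^t$ and $p>\frac{1+\sqrt5}2$. Still for an automorphism, Hong and Wang \cite{HW} settled the case of the primes, and Hong, Li, Ricard and Wang \cite{HLRW} that of all polynomials. Both papers cover $1<p<\infty$ and prove bilateral almost uniform (b.a.u.) convergence. These arithmetic results are deduced from the shift on $\Z$, and the classical way of passing to other operators is closed: a completely positive contraction on a noncommutative $L_p$ space may have no isometric dilation \cite{JL}, and a unital trace-preserving completely positive map may have no dilation to an automorphism \cite{HM}. We show that the two directions can nevertheless be combined.

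Let $(\N,\tau)$ be a semifinite von Neumann algebra and let $T_1,\dots,T_d$ be commuting operators on $L_p(\N)$. Take polynomials $P_1,\dots,P_d$ with integer coefficients which are nonnegative on $\mathbb N^*$. Let $(a_k)_{k\ge1}$ be the increasing enumeration of either the positive integers or the primes, and put
\begin{equation}\label{avg}
A_Nx:=\frac1N\sum_{k=1}^NT_1^{P_1(a_k)}\cdots T_d^{P_d(a_k)}x .
\end{equation}

\begin{theorem}\label{thm1}
Let $1<p<\infty$, and let $T_1,\dots,T_d$ be commuting positive contractions on $L_p(\N)$. Then
\begin{equation}\label{main}
\mx{N}{A_Nx}_p\le C\|x\|_p,\qquad x\in L_p(\N),
\end{equation}
where $C$ depends only on $p$ and $P_1,\dots,P_d$. Moreover, for every $x\in L_p(\N)$ there is $\bar x\in L_p(\N)$ such that
\begin{equation}\label{conv}
\lim_{n\to\infty}\mx{N\ge n}{(A_Nx-\bar x)}_p=0 .
\end{equation}
In particular, $A_Nx\to\bar x$ b.a.u.
\end{theorem}

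The operators need not be invertible, $2$-positive, or defined on any other $L_r(\N)$. For an automorphism $\gamma$, the choice $T_1=\gamma$, $T_2=\gamma^{-1}$ gives the main theorems of \cite{CHW,HW,HLRW}, which we do not use. The linear case of \eqref{main}, with $d=1$ and $a_k=k$, is the theorem of \cite{GHR}. We do use it, and we recall its proof. As far as we know, Theorem \ref{thm1} is new already for one Dunford--Schwartz operator along the squares. For several positive contractions we have not found it in the literature even when $\N$ is commutative.

Since only one exponent is available, we cannot interpolate maximal inequalities with $L_2$ estimates as in \cite{CHW,HW,HLRW}. Two tools take the place of that step. The first is a sampling principle for rationals without a small common denominator. It is an operator-valued form of the Ionescu--Wainger theorem \cite{IW}, in the adelic spirit of \cite{Ta,KMT}, and it factors each major arc operator through a new tuple of positive contractions. The factors are bounded but not positive, so they need not respect maximal norms. The second tool, a square function estimate for positive contractions, allows us to pass through them with a logarithmic loss. The division into small and large scales, with a Rademacher--Menshov argument for the former, follows Mirek and Trojan \cite{MT}.

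\begin{remark}
{\rm Pointwise convergence fails at $p=1$ for the squares and for the primes, already for measure-preserving transformations \cite{BM,LV}. It also fails without positivity, even for the usual averages on a commutative $L_2$ space \cite{Bu}. For $p<2$, b.a.u.\ convergence cannot be replaced by almost uniform convergence \cite{HR}. We do not decide here whether it can for $p\ge2$.}
\end{remark}

Section \ref{pre} collects background material and defines the approximate kernels. The sampling principle is proved in Section \ref{sam} and the square function estimate in Section \ref{sq}. Section \ref{last} contains the proof of Theorem \ref{thm1}.

\textbf{Notation:} We write $\mathbb N=\{0,1,\dots\}$, $\mathbb N^*=\mathbb N\setminus\{0\}$, $\e(y)=e^{2\pi iy}$ and $p'=p/(p-1)$. The letter $\M$ stands for an arbitrary semifinite von Neumann algebra. Finite groups carry their Haar probability. The constants implied by $\lesssim$ depend at most on $p$ and the polynomials, never on the algebra or the operators.

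\section{Preliminaries}\label{pre}

\subsection{Noncommutative $L_p$ spaces}
We refer to \cite{PX} for the spaces $L_p(\M)$, normed by $\|x\|_p=\tau(|x|^p)^{1/p}$, and for their duality and interpolation. We identify $L_p(L_\infty(\Sigma)\overline\otimes\M)$ with $L_p(\Sigma;L_p(\M))$. Put
\[
\Delta(u,v):=\tfrac12\|u\|_p^p+\tfrac12\|v\|_p^p-\big\|\tfrac{u+v}2\big\|_p^p\ge0 .
\]
Clarkson's inequality says that
\begin{equation}\label{clark}
\|u-v\|_p^p\le2^p\Delta(u,v),\qquad p\ge2.
\end{equation}
We also need the Rosenthal inequality of Junge and Xu \cite{JX03}. If $2\le r<\infty$ and $F_i$ are independent mean zero $L_r(\M)$-valued random variables, then
\begin{equation}\label{ros}
\Big\|\sum_iF_i\Big\|_r\le C_r\max\Big\{\Big(\sum_i\|F_i\|_r^r\Big)^{\frac1r},
\Big\|\sum_i\E F_i^*F_i\Big\|_{\frac r2}^{\frac12},
\Big\|\sum_i\E F_iF_i^*\Big\|_{\frac r2}^{\frac12}\Big\}.
\end{equation}

From now on $1<p<\infty$ is fixed. Choose an even integer $p_0$ with $p_0'<p<p_0$, and define $\epsilon,\vartheta\in(0,1]$ by
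\[
\Big|\frac1p-\frac12\Big|=(1-\epsilon)\Big(\frac12-\frac1{p_0}\Big),\qquad \vartheta=\min\{p-1,1\}.
\]
Suppose that a scalar Fourier multiplier has norm $\lesssim1$ on $L_r(L_r(\M))$ for $r=p_0,p_0'$, and that its symbol is bounded by $\eta$. By Plancherel's theorem and interpolation, its norm for $r=p$ is then $\lesssim\eta^\epsilon$.

\subsection{Noncommutative $\ell_\infty$-valued $L_p$ spaces}
The maximal norm $\|\sup_k^+x_k\|_p$ of a family in $L_p(\M)$ is the infimum of $\|a\|_{2p}\sup_k\|y_k\|_\infty\|b\|_{2p}$ over all factorizations $x_k=ay_kb$. It defines the Banach space $L_p(\M;\ell_\infty)$. The following facts are in \cite[Sections 2 and 6]{JX07}. The maximal norm is the supremum of the maximal norms of the finite subfamilies. For self-adjoint $x_k$ it equals
\[
\inf\{\|a\|_p:\ -a\le x_k\le a\text{ for all }k\}.
\]
For positive $x_k$ it is also the supremum of $\sum_k\tau(x_ky_k)$ over $y_k\ge0$ with $\|\sum_ky_k\|_{p'}\le1$. Finally, \eqref{conv} implies b.a.u.\ convergence.

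Passing to real and imaginary parts, we get two consequences. First, with independent random signs $\varepsilon_k$,
\begin{equation}\label{triv}
\mx{k}{x_k}_p\lesssim\min\Big\{\Big(\sum_k\|x_k\|_p^p\Big)^{1/p},\ \E\Big\|\sum_k\varepsilon_kx_k\Big\|_p\Big\},
\end{equation}
because $(\sum_k|x_k|^p)^{1/p}$ and $\E|\sum_k\varepsilon_kx_k|$ are majorants in the self-adjoint case. Second, if the $V_k$ are positive maps and $\|\sup_k^+V_kx\|_p\le\Lambda\|x\|_p$ for all $x$, then
\begin{equation}\label{diag}
\mx{k}{V_ky_k}_p\lesssim\Lambda\mx{k}{y_k}_p .
\end{equation}
This applies in particular when all $V_k$ equal one positive map of norm $\Lambda$.

\begin{lemma}[Ghorui, Hong and Ray \cite{GHR}]\label{akc}
For every positive contraction $T$ on $L_p(\M)$,
\[
\mx{N}{\frac1N\sum_{j=0}^{N-1}T^jx}_p\lesssim\|x\|_p .
\]
\end{lemma}

\begin{proof}
We follow \cite{GHR}. Let $q=p'$. We claim that if $h_0\ge h_1\ge\dots\ge h_n=0$ in $L_q(\M)$ and $0<\alpha<q$, then
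\begin{equation}\label{mon}
\mx{k}{h_k^\alpha}_{q/\alpha}\le C_{q,\alpha}\|h_0\|_q^\alpha .
\end{equation}
In \cite{GHR} this is deduced from the multilinear Doob inequality of \cite{HLRW}; it can be checked as follows. For $\alpha\le1$ use operator monotonicity. In general, let $v$ be the column with entries $(h_j-h_{j+1})^{1/2}$, $0\le j<n$, and let $e_k=\sum_{j\ge k}e_{jj}$. Then $h_k=v^*e_kv$ and $\|v\|_{2q}^2=\|h_0\|_q$. For $g\ge0$ in $L_r(M_n\otimes\M)$, $1<r<\infty$, the sequence $e_kge_k$ is dominated by the reversed martingale $e_kge_k+\sum_{j<k}e_{jj}ge_{jj}$. So $\|\sup_k^+e_kge_k\|_r\le C_r\|g\|_r$ by Doob's inequality \cite{Ju}. For $1<\alpha\le2$, apply this with $g=vv^*$ and use $h_k^\alpha=v^*(e_kvv^*e_k)^{\alpha-1}v$. For $\alpha>2$, take by induction a majorant $a$ of $(h_k^{\alpha-2})_k$. Then $h_k^\alpha\le v^*e_k(vav^*)e_kv$, and we take $g=vav^*$, $r=q/(\alpha-1)$. H\"older's inequality gives \eqref{mon} in both cases.

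Given $y_1,\dots,y_n\in L_q(\M)_+$, put $z_k=\sum_{N>k}y_N/N$ and $h_k=\sum_{j\ge0}T^{*j}z_{k+j}$. The $h_k$ decrease, and $h_k-z_k=T^*h_{k+1}$. By convexity,
\[
\|h_k\|_q^q-\|h_{k+1}\|_q^q\le\|h_k\|_q^q-\|h_k-z_k\|_q^q\le q\,\tau(h_k^{q-1}z_k).
\]
Sum over $k\ge0$ and use \eqref{mon} with $\alpha=q-1$. This gives $\|h_0\|_q\lesssim\|\sum_kz_k\|_q=\|\sum_Ny_N\|_q$. Since $h_0=\sum_N\frac1N\sum_{j<N}T^{*j}y_N$, the lemma follows by duality.
\end{proof}

\subsection{Kernels and positive contractions}
Fix $t\in\mathbb N^*$ and put $\kappa=t(t+1)/2$. We call $T=(T_1,\dots,T_t)$ \emph{admissible} if it consists of commuting positive contractions on some $L_p(\M)$. A \emph{kernel} is a finitely supported function $\mu$ on $\mathbb N^t\subset\Z^t$, and we write
\[
\mu(T)=\sum_m\mu(m)T^m,\qquad\hat\mu(\theta)=\sum_m\mu(m)\e(\theta\cdot m),\qquad T^m=T_1^{m_1}\cdots T_t^{m_t}.
\]
Let $q(\xi)$ be the order of $\xi\in(\mathbb Q/\Z)^t$. For such $\xi$, and for a finitely supported function $g$ on $(\mathbb Q/\Z)^t$, put
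\[
\mu^\xi(m)=\e(-\xi\cdot m)\mu(m),\qquad\mu^g=\sum_\xi g(\xi)\mu^\xi .
\]
If $\Omega=(\Z/Q\Z)^t$, the formula $(\widetilde T^mF)(\omega)=T^mF(\omega-m)$ defines an admissible tuple $\widetilde T$ on $L_p(\Omega;L_p(\M))$. For the characters $\chi_\xi(\omega)=\e(\xi\cdot\omega)$, $q(\xi)\mid Q$, we have
\begin{equation}\label{lift}
\mu(\widetilde T)(\chi_\xi\otimes x)=\chi_\xi\otimes\mu^\xi(T)x .
\end{equation}
For $j\in\mathbb N$, let $\beta_j$ be the uniform probability on the box
\[
B_j=\{m\in\mathbb N^t:\ m_i<2^{ij}\text{ for }1\le i\le t\},\qquad\#B_j=2^{\kappa j}.
\]
Let $\phi_j=\beta_j*\beta_j$. Then $\phi_0=\delta_0$ and $\phi_j\lesssim\beta_{j+1}$.

For a family of kernels, $\MM(\mu_k)$ denotes the least $C$ such that $\|\sup_k^+\mu_k(T)x\|_p\le C\|x\|_p$ for all admissible $T$ and all $x$. This quantity is countably subadditive, and is at most $\sum_k\|\mu_k\|_1$.

\begin{lemma}\label{basic}
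We have $\MM(\beta_j)\lesssim1$ and $\MM(\mu_k^\xi)\lesssim\MM(\mu_k)$. If $|\mu_k|\le\lambda_k$ pointwise, then $\MM(\mu_k)\lesssim\MM(\lambda_k)$.
\end{lemma}

\begin{proof}
The first bound follows by applying Lemma \ref{akc} and \eqref{diag} to each $T_i$ in turn. For the second, multiply \eqref{lift} by the central unitary $\overline{\chi_\xi}$ and integrate over $\Omega$, which is a positive contraction. For the third we may assume that $\mu_k$ is real and $x\ge0$, and then $\pm\mu_k(T)x\le\lambda_k(T)x$.
\end{proof}

\subsection{Exponential sums and approximate kernels}
Let $W$ be either the constant $1$ or the function equal to $\log n$ at primes $n$ and to $0$ elsewhere. Fix $n_0\in\mathbb N$. Let $c\in[1,2)$, $N_k=c2^k$ and $\Gamma(y)=(y,y^2,\dots,y^t)$. All estimates below are uniform in $c$. For $k\in\mathbb N$ define
\[
K_k=\frac1{N_k}\sum_{N_k<n\le2N_k}W(n+n_0)\,\delta_{\Gamma(n)},\qquad
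I_k(\eta)=\int_1^2\e(\eta\cdot\Gamma(N_ky))\,dy .
\]
Then $\|K_k\|_1\lesssim1$. Let $G(\xi)$ be the mean of $\e(\xi\cdot\Gamma(n))$ over the residues $n$ modulo $Q$, restricted to $(n+n_0,Q)=1$ in the case of the primes. Here $Q$ is any multiple of $q(\xi)$; the value does not depend on it. We represent points of $\mathbb T^t$ in $[-\frac12,\frac12)^t$ and put $|\eta|_j=\max_i2^{ij}|\eta_i|$, so that $2|\eta|_j\le|\eta|_{j+1}\le2^t|\eta|_j$.

\begin{lemma}\label{weyl}
\begin{enumerate}
\item[(i)] $|G(\xi)|\lesssim q(\xi)^{-1/(2t)}$ and $|I_k(\eta)|\lesssim|\eta|_k^{-1/t}$.
\item[(ii)] For each $\alpha>0$ there is $\alpha'>0$ such that, for large $k$, the inequality $|\hat K_k(\theta)|>k^{-\alpha}$ implies
\begin{equation}\label{major}
q(\xi)\le k^{\alpha'}\quad\text{and}\quad|\theta-\xi|_k\le k^{\alpha'}
\end{equation}
for some $\xi\in(\mathbb Q/\Z)^t$.
\item[(iii)] For any $\alpha,\alpha'>0$, \eqref{major} implies $\hat K_k(\theta)=G(\xi)I_k(\theta-\xi)+O_{\alpha,\alpha'}(k^{-\alpha})$.
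\end{enumerate}
\end{lemma}

These are the classical inputs of the circle method. Part (i) consists of Hua's bound for complete sums \cite[Chapter I]{Hua} and van der Corput's lemma. Part (ii) is the inverse form of the inequalities of Weyl and Vinogradov; see \cite[Proposition 4.3]{GT} for the integers and \cite{MS,Tr} for the primes. Part (iii) follows by partial summation in residue classes modulo $q(\xi)$, with the Siegel--Walfisz theorem for the primes; see \cite{Tr}. The shift by $n_0$ is harmless. It changes $O(1)$ terms and acts on $\theta$ by a unipotent integer matrix, which preserves $q(\cdot)$ and distorts $|\cdot|_k$ by a bounded factor.

The continuous average is modelled by the probability kernels
\[
\sigma_k=\int_1^2\delta_{\lfloor\Gamma(N_ky)\rfloor}\,dy,\qquad
\sigma_{k,l}=\sigma_k*\phi_{k-l}\quad(0\le2l\le k),\qquad
\sigma_k^\sharp=\sigma_{k,\lfloor k/2\rfloor},
\]
where the integer part is taken in each coordinate. These kernels and $K_k$ are supported in
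\begin{equation}\label{supp}
\{m:\ 2^{ik}\le m_i<2^{i(k+3)}\text{ for }1\le i\le t\}\subset B_{k+3}.
\end{equation}
Directly from the definitions,
\begin{equation}\label{four}
|1-\hat\phi_j(\eta)|\lesssim|\eta|_j,\qquad|\hat\phi_j(\eta)|\le|\eta|_j^{-1},\qquad
|\hat\sigma_k(\eta)-I_k(\eta)|\lesssim|\eta|_0\le2^{-j}|\eta|_j .
\end{equation}
Let $\lambda$ be a probability on $B_n$. From $|\phi_j*\lambda-\phi_j|\le\|\beta_j\|_\infty\|\beta_j*\lambda-\beta_j\|_1$ and the location of the supports, we obtain the pointwise bounds
\begin{align}
|\phi_j*\lambda-\phi_j|&\lesssim2^{n-j}\beta_{j+2}&&(n\le j),\label{sm1}\\
|\sigma_{k,l}*\lambda-\sigma_{k,l}|&\lesssim2^{n-k+l}\,\sigma_k*\beta_{k-l+2}&&(n\le k-l),\label{sm2}\\
\sigma_{k,l}\lesssim\sigma_k*\beta_{k-l+2}&\lesssim2^{\kappa l}\beta_{k+3}.\label{sm3}
\end{align}
Their constants depend only on $t$.

Take $\alpha=2/\epsilon$, choose $\alpha'\ge2t\alpha$ as in Lemma \ref{weyl}(ii), and fix an integer $\rho>3\alpha'$. Put $D_s=2^{\rho s}$ and $Q_s=\operatorname{lcm}(1,\dots,D_s)\le2^{D_s^2}$. Following the idea of \cite{IW}, let
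\[
\RR_s=\{\xi:\ q(\xi)\text{ divides }Q_s\text{ and has at most }\rho\text{ distinct prime factors}>2^s\}.
\]
These sets increase with $s$, and $\RR_s$ contains every $\xi$ with $q(\xi)\le D_s$. Let $Q_{s,0}$ be the part of $Q_s$ made of the primes $\le2^s$. Every prime power dividing $Q_s$ is at most $D_s$, so $Q_{s,0}\le2^{\rho s2^s}$. We fix a large $s_0$ such that, for $s\ge s_0$,
\begin{equation}\label{size}
Q_{s,0}D_s^{p_0\rho}\le2^{4^s},\qquad\max_{\xi\in\RR_s}q(\xi)\le2^{4^s},\qquad\#\RR_s\le2^{4^s}.
\end{equation}
Two more lower bounds on $s_0$ appear in the proof of Lemma \ref{key2}. Put $G_s=G1_{\RR_s}$ for $s\ge s_0$, $G_{s_0-1}=0$, and $g_s=G_s-G_{s-1}$. Our approximate kernels are
\begin{equation}\label{Lk}
L_k=\sum_{s\ge s_0,\ 8^s\le k}(\sigma_k^\sharp)^{g_s}.
\end{equation}

\section{A noncommutative multi-frequency sampling principle}\label{sam}

Let $\Omega=\Omega_0\times\prod_{i\in S}\Omega_i$ be a finite product of finite abelian groups. The \emph{degree} of a character is the number of $i\in S$ such that it is nontrivial on $\Omega_i$. Let $\Pi$ be the Fourier projection onto the characters of degree at most $\rho$.

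\begin{lemma}\label{iw}
Let $\omega$ be an $\Omega$-valued random variable on a probability space $(\Sigma,\lambda)$. Suppose that $\int\chi(\omega)\,d\lambda=0$ for every nontrivial character $\chi$ of degree at most $p_0\rho$. Then, for $p_0'\le r\le p_0$, the map
\[
\mathcal Ef=\sum_{\deg\chi\le\rho}\chi\otimes\int f\,\overline{\chi(\omega)}\,d\lambda
\]
is bounded from $L_r(\Sigma;L_r(\M))$ to $L_r(\Omega;L_r(\M))$. The maps $\Pi$ and $\mathcal E^*:F\mapsto(\Pi F)(\omega)$ are bounded for the same $r$. All the bounds depend only on $p_0$ and $\rho$.
\end{lemma}

\begin{proof}
We first bound $\mathcal E$ for $r=p_0$. The hypothesis says that $\omega_0$ and any $p_0\rho$ other coordinates are independent and uniform. On each fibre of $\omega_0$, the map $\mathcal E$ acts as the corresponding map for the conditional probability. So we may assume that $\Omega_0$ is trivial.

It suffices to treat the characters of one degree $h$, where $1\le h\le\rho$. Assign the elements of $S$ independently and uniformly to $h$ classes $S_1,\dots,S_h$. A given set of $h$ elements meets every class with probability $h!/h^h$. By averaging, it is enough to estimate, for a fixed partition,
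\[
F=\sum_{\chi_1\in X_1,\dots,\chi_h\in X_h}\chi_1\otimes\dots\otimes\chi_h\otimes\int f\,\overline{\chi_1\cdots\chi_h(\omega)}\,d\lambda ,
\]
where $X_n$ is the set of all nontrivial characters of the groups $\Omega_i$, $i\in S_n$.

Consider three linear maps on the span of $X_n$. The \emph{diagonal} map regards a character of $\Omega_i$ as a function on the disjoint union $\bigsqcup_{i\in S_n}\Omega_i$, vanishing off $\Omega_i$; each component has mass one. The \emph{column} and \emph{row} maps send $\chi$ to the matrix units $e_{\chi,0}$ and $e_{0,\chi}$. Inequality \eqref{ros} states that
\[
\Big\|\sum_{\chi\in X_n}\chi\otimes x_\chi\Big\|_{p_0}\le C_{p_0}\max_\iota\Big\|\sum_{\chi\in X_n}\iota(\chi)\otimes x_\chi\Big\|_{p_0},
\]
where $\iota$ runs over these three maps. The algebra of coefficients is arbitrary, so we can apply this to the $h$ factors in turn:
\begin{equation}\label{iter}
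\|F\|_{p_0}\le C_{p_0}^h\max_{\iota_1,\dots,\iota_h}\|(\iota_1\otimes\dots\otimes\iota_h\otimes\mathrm{id})F\|_{p_0}.
\end{equation}

Fix $\iota_1,\dots,\iota_h$ and call the element on the right $\Theta f$. Each $\iota_n$ sends $X_n$ to an orthonormal family, and the products $\chi_1\cdots\chi_h(\omega)$ are orthonormal in $L_2(\lambda)$. Bessel's inequality gives $\|\Theta f\|_2\le\|f\|_2$.

To estimate $\|\Theta f\|_\infty$, evaluate each diagonal factor at a point $y_n\in\Omega_{i_n}$, $i_n\in S_n$. Summation over the nontrivial characters of $\Omega_{i_n}$ gives
\[
\sum_{\chi\ne1}\chi(y_n)\overline{\chi(\omega_{i_n})}=\#\Omega_{i_n}\cdot1_{\{\omega_{i_n}=y_n\}}-1 .
\]
Hence the value of $\Theta f$ is a signed sum of at most $2^h$ operator matrices
\[
\Big[\int f\,\overline{\chi(\omega)}\,\overline{\psi(\omega)}\,d\lambda'\Big]_{\chi,\psi}.
\]
Here $\lambda'$ is $\lambda$ conditioned on some of the events $\{\omega_{i_n}=y_n\}$, while $\chi$ and $\psi$ run over the products of characters from the column factors and from the row factors. Since $2h\le p_0\rho$, each of the families $(\chi(\omega))$ and $(\overline{\psi(\omega)})$ is orthonormal in $L_2(\lambda')$. The matrix is thus obtained by composing multiplication by $f$ with an isometry and a coisometry, and its norm is at most $\|f\|_\infty$. By interpolation $\|\Theta f\|_{p_0}\le2^h\|f\|_{p_0}$, and \eqref{iter} bounds $\mathcal E$ for $r=p_0$.

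In the special case $\Sigma=\Omega$ we have $\mathcal E=\Pi$, so $\Pi$ is bounded for $r=p_0$. As $p_0$ is even, the function $\tau(|\Pi F|^{p_0})$ is a combination of characters of degree at most $p_0\rho$. Therefore $\|\mathcal E^*F\|_{p_0}=\|\Pi F\|_{p_0}$. Thus $\mathcal E$, $\mathcal E^*$ and $\Pi$ are bounded for $r=p_0$. Duality and interpolation give the remaining exponents.
\end{proof}

For $s\ge s_0$ we apply this to $\Omega=(\Z/Q_s\Z)^t$. We split $\Omega$ by the Chinese remainder theorem, with $\Omega_0=(\Z/Q_{s,0}\Z)^t$ and $S$ the set of primes in $(2^s,D_s]$. The characters of degree at most $\rho$ are exactly the $\chi_\xi$, $\xi\in\RR_s$. For $g$ supported in $\RR_s$, let $\|g\|_{(r)}$ be the supremum over $\M$ of the norm of the Fourier multiplier $g$ on $L_r(\Omega;L_r(\M))$.

The multiplier $G$ is convolution with a probability on $\Omega$, so $\|G_s\|_{(r)}\lesssim1$ by Lemma \ref{iw}. The same holds for $G_{s-1}$, which factors through the conditional expectation onto the functions on $(\Z/Q_{s-1}\Z)^t$. Moreover $|g_s|\lesssim2^{-\rho s/(2t)}$ by Lemma \ref{weyl}(i), and $\epsilon\rho/(2t)>3$. Hence
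\begin{equation}\label{gauss}
\|G_s\|_{(r)}\lesssim1\quad(p_0'\le r\le p_0),\qquad\|g_s\|_{(p)}\lesssim8^{-s}.
\end{equation}

\begin{lemma}\label{sampling}
Let $s\ge s_0$, $j\ge4^s$ and $p_0'\le r\le p_0$. Let $g$ be supported in $\RR_s$, and let $T$ be a $t$-tuple of commuting positive contractions on $L_r(\M)$. There are maps
\[
L_r(\M)\xrightarrow{\ J\ }L_r(\Omega;L_r(\M))\xrightarrow{\ H\ }L_r(\M)
\]
with $\|J\|\lesssim\|g\|_{(r)}$ and $\|H\|\lesssim1$ such that, for every kernel $\mu$,
\begin{equation}\label{fact}
(\phi_j*\mu)^g(T)=H\mu(\widetilde T)J .
\end{equation}
If $2^j\ge Q_s$, then $H$ can be chosen positive.
\end{lemma}

\begin{proof}
Let $\Phi(y)=(\sin\pi y/\pi y)^2$ and $\lambda(m)=\prod_{i=1}^t2^{-ij-1}\Phi(2^{-ij-1}m_i)$ for $m\in\Z^t$. Poisson summation gives $\hat\lambda(\theta)=\prod_i(1-2^{ij+1}|\theta_i|)_+$. So $\lambda$ is a probability, and $\hat\lambda(\xi)=0$ if $1<q(\xi)\le2^j$. By \eqref{size}, Lemma \ref{iw} applies to reduction modulo $Q_s$ on $(\Z^t,\lambda)$. Note also that $\beta_j(\pm m)\lesssim\lambda(m)$. Define
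\[
Jx=\sum_{\xi\in\RR_s}g(\xi)\,\chi_\xi\otimes\beta_j^\xi(T)x,\qquad
HF=\sum_m\beta_j(m)\,T^m(\Pi F)(-m).
\]
Let $f(m)=\beta_j(m)\lambda(m)^{-1}T^mx$ on $B_j$ and $f=0$ elsewhere. Then $\|f(m)\|_r\lesssim\|x\|_r$, and $Jx$ is the image of $\mathcal Ef$ under the multiplier $g$. This bounds $J$. Also $\|HF\|_r\lesssim\|\mathcal E^*F\|_r\lesssim\|F\|_r$. Since $H(\chi_\xi\otimes y)=\beta_j^\xi(T)y$ for $\xi\in\RR_s$, \eqref{fact} follows from \eqref{lift}.

The range of $\mu(\widetilde T)J$ lies in that of $\Pi$. So \eqref{fact} remains true if $\Pi$ is deleted from the definition of $H$, and the resulting map is positive. When $2^j\ge Q_s$ its norm is at most $2^t$, because every residue class modulo $Q_s$ has $\beta_j$-measure at most $2^t/\#\Omega$.
\end{proof}

\section{A square function estimate}\label{sq}

For $p<2$, Stein \cite[Chapter IV]{St} bounds the Littlewood--Paley function by combining the strict convexity of $y^p$ with a maximal inequality. We use the same idea for operators. The second derivative of $\tau(x^p)$ is handled as in \cite{BCL,RX}.

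\begin{lemma}\label{hess}
Let $1<p<2$, let $0\le u,v\le a$ in $L_p(\M)$, and put $b=a^{1-p/2}$. Then $u-v=bw+wb$ for some $w\in L_2(\M)$ with $\|w\|_2^2\lesssim\Delta(u,v)$.
\end{lemma}

\begin{proof}
Suppose first that $\tau$ is finite and that $u,v,a$ are bounded and invertible. Put $z=u-v$, $m_y=(u+v+yz)/2$ and $f(y)=\tau(m_y^p)$ for $|y|\le1$. We have $f'(y)=\frac p2\tau(m_y^{p-1}z)$ and $m^{p-1}=c_p\int_0^\infty\lambda^{p-2}m(\lambda+m)^{-1}d\lambda$ with $c_p>0$. Hence
\[
f''(y)=\frac{pc_p}4\int_0^\infty\lambda^{p-1}\,\tau\big(z(\lambda+m_y)^{-1}z(\lambda+m_y)^{-1}\big)\,d\lambda .
\]
The quantity $\tau(zRzR)$ increases with $R\ge0$, and $m_y\le a$. So replacing $m_y$ by $a$ can only decrease the integral. For scalars $a_1,a_2>0$,
\[
\int_0^\infty\frac{\lambda^{p-1}\,d\lambda}{(\lambda+a_1)(\lambda+a_2)}\gtrsim\max\{a_1,a_2\}^{p-2}\ge\big(a_1^{1-p/2}+a_2^{1-p/2}\big)^{-2}.
\]
Apply this to the commuting operators of left and right multiplication by $a$ on $L_2(\M)$. We get $f''(y)\gtrsim\|w\|_2^2$, where $w$ is the solution of $bw+wb=z$. Finally $\Delta(u,v)=\frac12(f(1)+f(-1))-f(0)\ge\frac12\min f''$.

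In general, let $e_n=1_{[1/n,n]}(a)$ and $u_n=e_n((1-\frac1n)u+\frac1na)e_n$, and define $v_n$ likewise. The first case, applied in $e_n\M e_n$, gives $u_n-v_n=bw_n+w_nb$ with $\|w_n\|_2^2\lesssim\Delta(u_n,v_n)$. Since $u_n\to u$ and $v_n\to v$ in $L_p(\M)$, we may take for $w$ a weak cluster point of $(w_n)$.
\end{proof}

\begin{lemma}\label{square}
Let $(u_n)$ and $(v_n)$ be finite families with $0\le u_n,v_n\le a$, $\|a\|_p\le1$ and $\sum_n\Delta(u_n,v_n)\le1$. Put $z_n=u_n-v_n$.
\begin{enumerate}
\item[(i)] If $H$ is any bounded operator from $L_p(\M)$ to a noncommutative $L_p$ space, then $\|\sup_n^+Hz_n\|_p\lesssim\|H\|$.
\item[(ii)] Let $S_n$ be operators on $L_p(\M)$ with $\|S_n\|\le\eta$, and suppose that $\|\sup_n^+S_ny_n\|_p\le\Lambda\|\sup_n^+y_n\|_p$ for all families $(y_n)$. Then
\[
\mx{n}{S_nz_n}_p\lesssim\Lambda^{1-\vartheta}\eta^\vartheta .
\]
\end{enumerate}
\end{lemma}

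\begin{proof}
For $p\ge2$ both parts follow from \eqref{clark} and \eqref{triv}. Let $p<2$ and $r=2p/(2-p)>2$. Lemma \ref{hess} gives $z_n=bw_n+w_nb$ with $\|b\|_r\le1$ and $\sum_n\|w_n\|_2^2\lesssim1$. By H\"older's inequality $\E\|\sum_n\varepsilon_nz_n\|_p\lesssim1$, and (i) follows from \eqref{triv}.

For (ii) we treat $w_nb$; the other term is symmetric. Let $h=(\sum_nw_nw_n^*)^{1/r}$, so that $\|h\|_r\lesssim1$. Since $(w_nw_n^*)^{2/r}\le h^2$, there are contractions $c_n\in\M$ with $|w_n^*|^{2/r}=hc_n$. As $1-2/r=2/p'$, polar decomposition gives
\[
w_nb=hy_nb,\qquad\sum_n\|y_n\|_{p'}^{p'}\le\sum_n\|w_n\|_2^2\lesssim1 .
\]
Let $y_n=o_n|y_n|$ be the polar decomposition. In estimating $(S_n(hy_nb))_n$ we may assume, by approximation, that $h$, $b$ and the $|y_n|$ have finite spectra. Taking powers on the supports, put
\[
Y_n(\zeta)=h^{\frac{1-\zeta}{2-p}}\,o_n|y_n|^{\frac\zeta{p-1}}\,b^{\frac{1-\zeta}{2-p}} .
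\]
If $\Re\zeta=0$, the outer factors are bounded in $L_{2p}(\M)$ and the middle one is a contraction. So $\|\sup_n^+S_nY_n(\zeta)\|_p\lesssim\Lambda$. If $\Re\zeta=1$, then $\sum_n\|Y_n(\zeta)\|_p^p\lesssim1$, so $\|\sup_n^+S_nY_n(\zeta)\|_p\lesssim\eta$ by \eqref{triv}. Since $Y_n(p-1)=hy_nb$, the three lines theorem in $L_p(\M;\ell_\infty)$ gives (ii).
\end{proof}

\begin{lemma}\label{rm}
Let $V_0,\dots,V_{n-1}$ be positive contractions on $L_p(\M)$ with $\|V_kV_j-V_k\|\le1/n$ for $j<k$. Suppose that $\|\sup_k^+V_kx\|_p\le\Lambda\|x\|_p$ for all $x$, where $\Lambda\ge1$. Then, for every $H$ as in Lemma \ref{square}(i),
\[
\mx{k}{HV_kx}_p\lesssim\Lambda\log(2n)\,\|H\|\,\|x\|_p .
\]
\end{lemma}

\begin{proof}
We may assume that $x\ge0$ and $\|x\|_p=1$. Given $k_1<\dots<k_m$, put $u_i=V_{k_i}x$, $\gamma_i=\|u_i\|_p^p$ and $\gamma_{m+1}=0$. For $i\le m-2$, the contraction $V_{k_{i+2}}$ maps $(u_i+u_{i+1})/2$ to within $1/n$ of $u_{i+2}$. Hence, for all $i<m$,
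\[
\Delta(u_i,u_{i+1})\le\tfrac12\gamma_i+\tfrac12\gamma_{i+1}-\gamma_{i+2}+p/n .
\]
The right side telescopes, and its sum is at most $p+2$. The $u_i$ have a majorant of norm at most $2\Lambda$. So Lemma \ref{square}(i) gives
\[
\mx{i}{H(u_{i+1}-u_i)}_p\lesssim\Lambda\|H\|.
\]
Apply this to the multiples of $2^h$ in $[0,n)$, for each $h\ge0$ with $2^h<n$. By the binary expansion of $k$, the element $V_kx-V_0x$ is a sum of such consecutive differences, with at most one for each $h$. The triangle inequality completes the proof.
\end{proof}

\section{Proof of the main result}\label{last}

\subsection{Some lemmas}
A kernel that lives at a single scale can be transferred without a dilation; compare Haase \cite{Ha}.

\begin{lemma}\label{transf}
Let $\mu$ be supported in the set \eqref{supp}, and let convolution with $\mu$ have norm at most $\eta$ on $\ell_p(\Z^t;L_p(\M))$. Then $\|\mu(T)\|\lesssim\eta$ for every admissible $T$ on $L_p(\M)$.
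\end{lemma}

\begin{proof}
Put $f(-m)=T^mx$ for $m\in B_{k+3}$, and $f=0$ elsewhere. For $n\in B_k$ and $m$ in the support of $\mu$ we have $m-n\in B_{k+3}$. Hence $\mu(T)x=T^n(\mu*f)(n)$ for all $n\in B_k$, and
\[
2^{\kappa k}\|\mu(T)x\|_p^p\le\|\mu*f\|_p^p\le\eta^p2^{\kappa(k+3)}\|x\|_p^p.\qedhere
\]
\end{proof}

The next lemma is a bootstrap in the manner of \cite{DR}; see \cite{HWW} for a noncommutative use of that method. Here the exponent stays fixed. For $2\le2l\le k$ put $\nu_{k,l}=\sigma_{k,l}-\sigma_{k,l-1}$, and let $\delta=\vartheta\epsilon/(2t)$.

\begin{lemma}\label{curve}
Uniformly in $l$,
\[
\MM(\sigma_{k,l}:k\ge2l)\lesssim1,\qquad\MM(\nu_{k,l}:k\ge2l)\lesssim2^{-\delta l}.
\]
Consequently $\MM(\sigma_k^\sharp)\lesssim1$.
\end{lemma}

\begin{proof}
Let $\Lambda_l=\MM(\sigma_{k,l}:k\ge2l)$. By \eqref{sm3} and Lemma \ref{basic}, $\Lambda_l\lesssim2^{\kappa l}$. Fix $l\ge1$. With $y=|\theta|_{k-l}$, Lemma \ref{weyl}(i) and \eqref{four} give
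\[
|\hat\nu_{k,l}(\theta)|\lesssim\big((2^ly)^{-1/t}+2^{l-k}y\big)\min\{y,y^{-1}\}\lesssim2^{-l/t}.
\]
Since $\|\nu_{k,l}\|_1\le2$, interpolation on $\Z^t$ and Lemma \ref{transf} yield
\begin{equation}\label{single}
\|\nu_{k,l}(T)\|\lesssim2^{-\epsilon l/t}
\end{equation}
for every admissible $T$.

Let $R=(\kappa+2)l+3$, and write
\[
\nu_{k,l}=\nu_{k,l}*(\delta_0-\phi_{(k-R)_+})+\nu_{k,l}*\phi_{k+R}+\nu_{k,l}*(\phi_{(k-R)_+}-\phi_{k+R}).
\]
The first term vanishes for $k\le R$. For $k>R$ its modulus is $\lesssim2^{-l}\beta_{k+3}$, by \eqref{sm2} and \eqref{sm3}. Since $\nu_{k,l}$ is a difference of two probabilities on $B_{k+3}$, the modulus of the second term is $\lesssim2^{-R}\beta_{k+R+2}$, by \eqref{sm1}. By Lemma \ref{basic}, these two terms contribute $O(2^{-l})$.

For the third term, let $x\ge0$ with $\|x\|_p=1$. The kernel $\beta_{j+1}$ is obtained from $\beta_j$ by $\kappa$ doublings of a side of the box. So $\phi_{j+1}$ is obtained from $\phi_j$ by $2\kappa$ convolutions with kernels of the form $\frac12(\delta_0+\delta_m)$. Thus there are positive contractions $U_n$ such that
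\[
x_0=x,\qquad x_{n+1}=\tfrac12(x_n+U_nx_n),\qquad x_{2\kappa j}=\phi_j(T)x .
\]
For $2\kappa j\le n<2\kappa(j+1)$, both $x_n$ and $U_nx_n$ are at most $2^{2\kappa}\phi_{j+1}(T)x$. By Lemma \ref{basic}, all these elements have a common majorant of norm $\lesssim1$. Moreover
\[
\sum_n\Delta(x_n,U_nx_n)\le\sum_n\big(\|x_n\|_p^p-\|x_{n+1}\|_p^p\big)\le1 .
\]
So Lemma \ref{square} applies, after normalization, to every finite subfamily of $z_n=x_n-U_nx_n$. With $z_n=0$ for $n<0$, we have
\[
(\phi_{(k-R)_+}-\phi_{k+R})(T)x=\frac12\sum_{-2\kappa R\le i<2\kappa R}z_{2\kappa k+i}.
\]
For each $i$ apply Lemma \ref{square}(ii) to $(z_{2\kappa k+i})_k$ and the operators $\nu_{k,l}(T)$. We may take $\eta$ from \eqref{single}, and $\Lambda\lesssim\Lambda_l+\Lambda_{l-1}$ by \eqref{diag}. Altogether,
\begin{equation}\label{boot}
\MM(\nu_{k,l}:k\ge2l)\lesssim2^{-l}+l2^{-2\delta l}(\Lambda_l+\Lambda_{l-1})^{1-\vartheta}
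\lesssim2^{-\delta l}(1+\Lambda_l+\Lambda_{l-1}).
\end{equation}
The left side is at least $\Lambda_l-\Lambda_{l-1}$. Hence
\[
(1-C2^{-\delta l})(1+\Lambda_l)\le(1+C2^{-\delta l})(1+\Lambda_{l-1}).
\]
Iterating from a fixed large $l$ gives $\sup_l\Lambda_l\lesssim1$, and \eqref{boot} then gives the second bound. The last assertion follows from $\sigma_k^\sharp=\sigma_{k,0}+\sum_{1\le l\le k/2}\nu_{k,l}$.
\end{proof}

\begin{lemma}\label{key1}
For every admissible $T$ we have $\|(K_k-L_k)(T)\|\lesssim(1+k)^{-2}$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. Let $8^s\le k<8^{s+1}$ and $j=\lceil k/2\rceil$, so that $L_k=(\phi_j*\sigma_k)^{G_s}$. Apply Lemma \ref{sampling} and \eqref{gauss} to the shifts on $\ell_r(\Z^t;L_r(\M))$, $r=p_0,p_0'$. They show that convolution with $L_k$, and hence with $K_k-L_k$, has norm $\lesssim1$ on these spaces. As $\alpha\epsilon=2$, interpolation and Lemma \ref{transf} reduce the lemma to
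\begin{equation}\label{scalar}
\|\hat K_k-\hat L_k\|_\infty\lesssim k^{-\alpha}.
\end{equation}

Fix $\theta$, let $\xi$ be a point of $\RR_s$ nearest to $\theta$ for $|\cdot|_0$, and put $\eta=\theta-\xi$. By \eqref{size}, the points of $\RR_s$ are $2^{-2\cdot4^s}$-separated. By \eqref{four}, the other points contribute $O(2^{3\cdot4^s-j})$ to $\hat L_k(\theta)$. Since $4^s\le k^{2/3}$, another use of \eqref{four} gives
\[
\hat L_k(\theta)=G(\xi)I_k(\eta)\hat\phi_j(\eta)+O(2^{-k/4}).
\]
If $\xi$ satisfies \eqref{major}, then $\hat\phi_j(\eta)=1+O(k^{\alpha'}2^{-k/2})$, and Lemma \ref{weyl}(iii) gives the required bound at $\theta$. Otherwise $|\hat L_k(\theta)|\lesssim k^{-\alpha'/(2t)}\le k^{-\alpha}$ by Lemma \ref{weyl}(i). In that case no rational point satisfies \eqref{major}. Indeed, $D_s\ge(k^{1/3}/2)^\rho\ge k^{\alpha'}$, so such a point would belong to $\RR_s$, and by separation it would equal $\xi$. Hence $|\hat K_k(\theta)|\le k^{-\alpha}$ by Lemma \ref{weyl}(ii). This proves \eqref{scalar}.
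\end{proof}

\begin{lemma}\label{key2}
For $s\ge s_0$ we have $\MM\big((\sigma_k^\sharp)^{g_s}:k\ge8^s\big)\lesssim s2^{-s}$.
\end{lemma}

\begin{proof}
Put $l=\lceil2\cdot4^s/\delta\rceil$. We require $s_0$ to be so large that $4l\le8^s$. Then $4^s\le l\le k/4$ for $k\ge8^s$, and $\sigma_k^\sharp-\sigma_{k,l}=\sum_{l<l'\le k/2}\nu_{k,l'}$. Treating each $\xi\in\RR_s$ separately, we obtain from Lemmas \ref{basic} and \ref{curve}
\[
\MM\big((\sigma_k^\sharp-\sigma_{k,l})^{g_s}:k\ge8^s\big)\lesssim2^{4^s}2^{-\delta l}\le2^{-4^s}.
\]

It remains to treat $\sigma_{k,l}^{g_s}$. We distinguish the \emph{small scales} $8^s\le k<4D_s^2$, where we put $j=4^s$, and the \emph{large scales} $k\ge4D_s^2$, where we put $j=D_s^2$. In both cases $j\le k/4$, so \eqref{size} and \eqref{sm2} give
\[
\|(\phi_j*\sigma_{k,l}-\sigma_{k,l})^{g_s}\|_1\lesssim2^{4^s+j-k+l}\le2^{-k/4}.
\]
The sum of these errors over $k\ge8^s$ is $O(2^{-s})$. Let $T$ be admissible. By Lemma \ref{sampling} and \eqref{gauss},
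\[
(\phi_j*\sigma_{k,l})^{g_s}(T)=HV_kJ,\qquad V_k=\sigma_{k,l}(\widetilde T),\quad\|H\|\lesssim1,\quad\|J\|\lesssim8^{-s},
\]
where $H$ and $J$ do not depend on $k$ within each range. The $V_k$ are positive contractions, and $\|\sup_k^+V_kF\|_p\lesssim\|F\|_p$ by Lemma \ref{curve} applied to $\widetilde T$.

For the large scales $2^j\ge Q_s$, so we can take $H$ positive. By \eqref{diag}, these scales contribute $O(8^{-s})$.

Split the small scales into residue classes modulo $2l$. Let $k'<k$ lie in the same class. Since $\sigma_{k',l}$ is a probability on $B_{k'+3}$, \eqref{sm2} gives
\[
\|V_kV_{k'}-V_k\|\le C_t2^{k'-k+l}\le C_t2^{-l}\le(4D_s^2)^{-1},
\]
provided that $s_0$ is large enough. Hence Lemma \ref{rm} applies to each class. The small scales therefore contribute $O(l\log(8D_s^2)\,8^{-s})=O(s2^{-s})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We first take an admissible $t$-tuple $T$ on $L_p(\N)$, and prove \eqref{main} and \eqref{conv} for the averages
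\[
\mathcal A_N=\frac1N\sum_{1\le n\le N}W(n+n_0)\,T^{\Gamma(n)},\qquad N\in[1,\infty).
\]
By linearity we may assume that $x\ge0$.

\emph{The maximal inequality.} By \eqref{Lk} and Lemmas \ref{key1} and \ref{key2},
\begin{equation}\label{series}
K_k(T)x=(K_k-L_k)(T)x+\sum_{s\ge s_0}1_{\{k\ge8^s\}}(\sigma_k^\sharp)^{g_s}(T)x ,
\end{equation}
and this series of sequences converges absolutely in $L_p(\N;\ell_\infty)$, with norm $\lesssim\|x\|_p$. Next,
\begin{equation}\label{dyad}
\mathcal A_{N_k}=2^{-k}\mathcal A_c+\sum_{i=1}^k2^{-i}K_{k-i}(T),
\end{equation}
so $\|\sup_k^+\mathcal A_{N_k}x\|_p\lesssim\|x\|_p$. Take $c=1$. Since $0\le\mathcal A_Nx\le2\mathcal A_{2^k}x$ for $2^{k-1}\le N\le2^k$, we conclude that $\|\sup_N^+\mathcal A_Nx\|_p\lesssim\|x\|_p$.

\emph{Convergence.} Let $\mathcal C$ consist of the sequences $(y_k)\in L_p(\N;\ell_\infty)$ for which $\|\sup_{k\ge n}^+(y_k-y)\|_p\to0$ for some $y\in L_p(\N)$. This is a closed subspace, and the limit $y$ depends continuously on the sequence. By Lemma \ref{key1}, the first sequence on the right of \eqref{series} lies in $\mathcal C$, with limit $0$.

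Fix $\xi\in(\mathbb Q/\Z)^t$ and put $U_i=\e(-\xi_i)T_i$. These are commuting contractions on a reflexive space. By the mean ergodic theorem,
\[
L_p(\N)=\bigcap_i\ker(1-U_i)\oplus\overline{\sum_i\operatorname{ran}(1-U_i)}.
\]
Let $E_\xi$ be the projection onto the first summand. The operator $(\sigma_k^\sharp)^\xi(T)=\sigma_k^\sharp(U)$ is the identity on that summand. By \eqref{sm2} with $n=1$, we also have $\|\sigma_k^\sharp(U)(1-U_i)\|\lesssim2^{-k/2}$. So $(\sigma_k^\sharp(U)y)_k$ lies in $\mathcal C$, with limit $E_\xi y$, for a dense set of $y$. By Lemmas \ref{basic} and \ref{curve}, the same holds for all $y$. Now \eqref{series} and \eqref{dyad} show that $(\mathcal A_{c2^k}x)_k\in\mathcal C$, with limit
\[
\bar x=\lim_{s\to\infty}\sum_{\xi\in\RR_s}G(\xi)E_\xi x .
\]
This limit is positive and does not depend on $c$.

Let $\lambda=2^{1/m}$ with $m\in\mathbb N^*$. Using $c=1,\lambda,\dots,\lambda^{m-1}$, we find $a\ge0$ of arbitrarily small norm such that $\pm(\mathcal A_{\lambda^j}x-\bar x)\le a$ for all large $j$. For $\lambda^j\le N\le\lambda^{j+1}$ we have
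\[
\lambda^{-1}\mathcal A_{\lambda^j}x\le\mathcal A_Nx\le\lambda\mathcal A_{\lambda^{j+1}}x .
\]
Hence $\pm(\mathcal A_Nx-\bar x)\le2a+(\lambda-1)\bar x$ for all large $N$. Letting $m\to\infty$ proves \eqref{conv} for $\mathcal A_N$.

\emph{General polynomials.} Now let $T_1,\dots,T_d$ and $P_1,\dots,P_d$ be as in the theorem, and let $t\ge1$ bound the degrees. Every nonzero $P_i$ has a positive leading coefficient. So we can choose $n_0$ such that $P_i(n+n_0)=\sum_{h=0}^tc_{ih}n^h$ with all $c_{ih}\in\mathbb N$. Put $S_h=\prod_iT_i^{c_{ih}}$ and $R_n=\prod_iT_i^{P_i(n)}$. Then $S=(S_1,\dots,S_t)$ is admissible and $R_{n+n_0}=S^{\Gamma(n)}S_0$. With $\mathcal A_N$ formed from $S$, we have for $N\ge n_0+1$
\[
\mathcal A'_N:=\frac1N\sum_{1\le n\le N}W(n)R_n=\frac1N\sum_{1\le n\le n_0}W(n)R_n+\frac{N-n_0}N\,\mathcal A_{N-n_0}S_0 .
\]
Thus \eqref{main} and \eqref{conv} hold for $(\mathcal A'_N)_{N\ge1}$. For $a_k=k$ we take $W=1$, and the proof is complete. For the primes, partial summation gives
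\[
A_Nx=\frac{a_N}{N\log a_N}\,\mathcal A'_{a_N}x+\frac1N\int_2^{a_N}\mathcal A'_yx\,\frac{dy}{\log^2y}.
\]
By the prime number theorem, the first coefficient tends to $1$ and $\frac1N\int_2^{a_N}\frac{dy}{\log^2y}$ tends to $0$. The positive elements $\mathcal A'_yx$ have a common majorant of norm $\lesssim\|x\|_p$. So \eqref{main} and \eqref{conv} pass from $\mathcal A'_N$ to $A_N$. \qed

\end{document}
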